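\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cutm}{\delta_\square}
\newcommand{\flo}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\defect}{def}

\title[Approximating fractionally isomorphic graphons: a short proof]{A short proof of the approximation theorem for fractionally isomorphic graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
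Hladk\'y and Hng, answering a question of Greb\'ik and Rocha, showed that every family of fractionally isomorphic graphons is close in the cut distance to a family of fractionally isomorphic graphs. We give a short proof which uses no regularity lemma and no theorem on degree sequences. We cut a random sample of each graphon into small blocks of equal size and correct the degrees between blocks one edge at a time. The same correction approximates regular graphons by regular graphs. A variant of the argument gives the optimal error $O(1/\sqrt{\log n})$ for graphs of order $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphons are the limits of dense graph sequences in the cut distance $\cutm$; see~\cite{LS,BCLSV} and the monograph~\cite{Lovasz}. Random sampling approximates any graphon by finite graphs, but it turns exact identities into approximate ones. For instance, a sample of a regular graphon is usually only nearly regular. One may therefore ask which exact relations among graphons can be kept by a better choice of the approximating graphs.

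The relation considered here is fractional isomorphism, which goes back to Tinhofer~\cite{Tinhofer}. We use its description by Ramana, Scheinerman and Ullman~\cite{RSU}. A partition of the vertex set of a graph into nonempty sets $V_1,\dots,V_k$ is \emph{equitable} if, for all $i$ and $j$, all vertices of $V_i$ have the same number of neighbours in $V_j$. These numbers and the sizes $|V_i|$ are its \emph{parameters}. Two graphs are \emph{fractionally isomorphic} when they admit equitable partitions with identical parameters. Equivalently, every tree has as many homomorphisms into one as into the other~\cite{Dvorak,DGR}.

Greb\'ik and Rocha~\cite{GR} carried the notion over to graphons and showed that it is preserved under limits. They asked about the converse.

\begin{question}[{\cite[Question~3.2]{GR}}]\label{qu:main}
Is every pair of fractionally isomorphic graphons a limit of pairs of fractionally isomorphic graphs?
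\end{question}

Hladk\'y and Hng~\cite{HH} showed that it is, and that any number of graphons can be treated at once.

\begin{theorem}[Hladk\'y and Hng]\label{thm:main}
Let $\cu$ be a family, possibly infinite, of pairwise fractionally isomorphic graphons, and let $\eps>0$. For all sufficiently large $n$ there are pairwise fractionally isomorphic graphs $H_U$, $U\in\cu$, on the vertex set $[n]$ such that $\cutm(U,H_U)\le\eps$ for every $U\in\cu$.
\end{theorem}

They also obtained the following refinement for regular graphons.

\begin{theorem}[Hladk\'y and Hng]\label{thm:regular}
Let $d\in[0,1]$ and $\eps>0$. For all sufficiently large $n$ there is a positive integer $D$ such that every graphon fractionally isomorphic to the constant graphon $d$ is within cut distance $\eps$ of a $D$-regular graph on $[n]$.
\end{theorem}

The proof in~\cite{HH} is the only earlier one we know. It applies a version of Szemer\'edi's regularity lemma to the common quotient of the graphons, cleans each graphon, and samples it. It then adds buffer vertices, whose edges come from the Gale--Ryser and Erd\H{o}s--Gallai theorems. The purpose of this paper is a simpler proof. We keep the plan of sampling and then correcting, but we need no regularization, cleaning or buffers. Apart from elementary measure theory and probability, our only tool is the standard fact that a graphon is close to its large samples.

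In our proof of Theorem~\ref{thm:main}, the threshold for $n$ depends on $\eps$ and on the common quotient. The proof in~\cite{HH} gives a threshold that depends on $\eps$ alone but is of tower type. Garbe and Hladk\'y~\cite{GH} showed that tower-type bounds persist if regular partitions are relaxed to partitions that control only degrees. A variant of our argument gives the uniform threshold $2^{O(\eps^{-2})}$, which is best possible up to the constant in the exponent.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for every $n\ge2$ and every family $\cu$ of pairwise fractionally isomorphic graphons, there are pairwise fractionally isomorphic graphs $H_U$, $U\in\cu$, on $[n]$ with $\cutm(U,H_U)\le C/\sqrt{\log n}$.
\end{theorem}

Section~\ref{sec:prel} fixes the definitions, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:regular} and~\ref{sec:uniform} prove Theorems~\ref{thm:regular} and~\ref{thm:uniform}, and are not needed for Theorem~\ref{thm:main}.

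\subsection{Proof idea}
All graphons in $\cu$ have the same quotient $K$. We approximate $K$ in $L^1$ by a step function, and give each vertex of a sample of $U\in\cu$ the type of the step in which it lands. On average, the proportion of vertices of type $j$ adjacent to a vertex of type $i$ is then close to a number $d_{i,j}$ that does not depend on $U$.

We do not try to make the types into an equitable partition. Instead we cut each type into blocks of size about $\sqrt n$ and use the blocks as the parts. Since the blocks are small, we can delete all edges inside them and all edges at leftover vertices. Since they have equal size, there is no divisibility or parity obstacle to making the bipartite graph between two blocks regular of any degree we wish. A greedy procedure does this at a cost proportional to the \emph{sum} of the degree errors. Atypical vertices, atypical pairs of types and densities near $0$ or $1$ therefore need no separate treatment, and a first moment estimate finishes the proof.

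The ingredients are familiar. Partitioning the common quotient, sampling, and padding with isolated vertices all appear in~\cite{HH}. Random pieces of a nearly regular graph are observed in~\cite{GH} to span nearly regular pairs. The greedy step is a classical move in the study of degree sequences, and an estimate like Lemma~\ref{lem:switch} is used for testing degree regularity; see~\cite[Chapter~8]{Goldreich}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\deg_G(v;B)$ for the number of neighbours of $v$ in a set $B$. An \emph{edit} of a graph is the addition or deletion of one edge. Logarithms are to base $2$.

\subsection{Tools}
A binomial random variable $Z\sim\Bin(m,p)$ has variance at most $mp$. In particular,
\begin{equation}\label{eq:binomial}
\E|Z-mp|\le\sqrt m\;.
\end{equation}
In Section~\ref{sec:uniform} only, we also use Hoeffding's inequality~\cite{Hoeffding}, which states that $\Prob(|Z-mp|>t)\le2\exp(-2t^2/m)$ for $t>0$.

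\subsection{Graphons}
A \emph{graphon} is a symmetric measurable function $U\colon\Omega^2\to[0,1]$, where $(\Omega,\pi)$ is a standard Borel probability space, possibly with atoms. The \emph{cut norm} of an integrable function $f$ on $\Omega^2$ is $\sup_{S,T}|\int_{S\times T}f\D\pi^2|$, taken over measurable sets $S,T\subseteq\Omega$. The \emph{cut distance} $\cutm(U,W)$ is the infimum, over couplings of the two underlying spaces, of the cut norm of the difference of the pullbacks of $U$ and $W$. It is a pseudometric bounded by $1$, and on atomless spaces it agrees with the definition through measure-preserving bijections~\cite[Section~6]{Janson}.

We regard a graph on $[n]$ as a $\{0,1\}$-valued graphon on $[n]$ with the uniform measure. If $H$ is obtained from such a graph $G$ by $t$ edits, then
\begin{equation}\label{eq:edit}
\cutm(G,H)\le 2t/n^2\;.
\end{equation}

\subsection{Fractional isomorphism for graphons}\label{ssec:fraciso}
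We use the definition by quotients, as does~\cite{HH}; it is one of the equivalent conditions in~\cite[Theorem~1.2]{GR}. Sigma-algebras are considered up to null sets.

Let $U$ be a graphon on $(\Omega,\pi)$. A sub-sigma-algebra $\cc$ is \emph{$U$-invariant} if the function $x\mapsto\int U(x,y)f(y)\D\pi(y)$ is $\cc$-measurable for every $\cc$-measurable $f\in L^2(\Omega)$. There is a smallest such algebra $\cc(U)$, and it is generated by a measure-preserving map $q$ from $\Omega$ to a standard Borel probability space $(X,\mu)$; see~\cite[Section~5 and Appendix~E]{GR}. The \emph{quotient} of $U$ is the graphon $K$ on $X$ obtained by averaging, that is,
\begin{equation}\label{eq:quotient}
\int_{P'\times P}K\D\mu^2=\int_{q^{-1}(P')\times q^{-1}(P)}U\D\pi^2
\qquad\text{for all measurable }P,P'\subseteq X\;.
\end{equation}
Two graphons are \emph{fractionally isomorphic} if their quotients agree almost everywhere under a measure-preserving bijection. Thus for a family of fractionally isomorphic graphons we may take $X$, $\mu$ and $K$ to be the same for all members, while $\Omega$, $\pi$ and $q$ vary. We need only the following consequence of the definition.

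\begin{fact}\label{fact:degree}
For every measurable $P\subseteq X$ and almost every $x\in\Omega$,
\[
\int_{q^{-1}(P)}U(x,y)\D\pi(y)=\int_PK(q(x),z)\D\mu(z)\;.
\]
\end{fact}
\begin{proof}
Both sides are $\cc(U)$-measurable functions of $x$, the left one by invariance. By~\eqref{eq:quotient} they have the same integral over every set $q^{-1}(P')$.
\end{proof}

\subsection{Sampling}
To generate the random graph $\G(n,U)$ on $[n]$, choose independent points $x_1,\dots,x_n$ with law $\pi$. Given these points, join each two distinct vertices $v,w$ independently with probability $U(x_v,x_w)$.

\begin{lemma}[{\cite[Lemma~10.16]{Lovasz}}]\label{lem:sampling}
For every graphon $U$ and every $n\ge2$,
\[
\Prob\Big(\cutm(U,\G(n,U))>\frac{22}{\sqrt{\log n}}\Big)\le\exp\Big(-\frac n{2\log n}\Big)\;.
\]
\end{lemma}

\section{Main lemmas and proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first lemma says that a graph whose degrees are close to $D$ on average is close to a $D$-regular graph. This section uses only its bipartite case.

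\begin{lemma}\label{lem:switch}
Let $\Gamma$ be $K_{m,m}$ or $K_m$. Let $D$ be an integer between $0$ and the degree of $\Gamma$ such that $D|V(\Gamma)|$ is even. Then every spanning subgraph $G$ of $\Gamma$ can be turned into a $D$-regular spanning subgraph of $\Gamma$ by at most $3\sum_v|\deg_G(v)-D|$ edits.
\end{lemma}

Let $B_1,\dots,B_N$ be disjoint $m$-element subsets of $[n]$, called \emph{blocks}, and let $R$ be the set of the remaining vertices. Let $\cd=(D_{a,b})_{a,b\in[N]}$ be a symmetric matrix with entries in $\{0,\dots,m\}$. A graph on $[n]$ \emph{realizes} $\cd$ on these blocks if each block is an independent set, every two distinct blocks $B_a,B_b$ span a $D_{a,b}$-regular bipartite graph, and the vertices of $R$ are isolated. The blocks, together with $R$ if it is nonempty, then form an equitable partition whose parameters are determined by $n$, $m$ and $\cd$. Hence \emph{all graphs on $[n]$ that realize $\cd$ on blocks of size $m$ are fractionally isomorphic}, wherever their blocks lie.

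The \emph{defect} of a graph $G$ on $[n]$, with respect to the blocks and $\cd$, is
\[
\defect(G)=\sum_{\substack{a,b\in[N]\\a\ne b}}\ \sum_{v\in B_a}\big|\deg_G(v;B_b)-D_{a,b}\big|\;.
\]

\begin{lemma}\label{lem:repair}
For every graph $G$ on $[n]$ there is a graph $H$ on $[n]$ that realizes $\cd$ on the given blocks and satisfies
\[
\cutm(G,H)\le\frac{6\defect(G)}{n^2}+\frac{2(m+|R|)}n\;.
\]
\end{lemma}

Both lemmas are proved in Section~\ref{ssec:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\eps/26$, and let $K$ on $(X,\mu)$ be the common quotient of the members of $\cu$. Step functions are dense in $L^1(X^2)$, and symmetrizing a step function or truncating it to $[0,1]$ does not move it further from $K$. So there are a partition $X=P_1\cup\dots\cup P_k$ with $r_i=\mu(P_i)>0$ and numbers $d_{i,j}=d_{j,i}\in[0,1]$ such that
\begin{equation}\label{eq:step}
\sum_{i,j}r_ir_je_{i,j}\le\eta\;,\qquad\text{where}\quad
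e_{i,j}=\frac1{r_ir_j}\int_{P_i\times P_j}|K-d_{i,j}|\D\mu^2\;.
\end{equation}
Below, $n$ is large in terms of $\eta$ and $r_1,\dots,r_k$ only. Put
\[
m=\flo{\sqrt n}\;,\qquad N_i=\flo{(r_in-n^{2/3})/m}\;,\qquad N=N_1+\dots+N_k\;.
\]
Assign \emph{types} to the indices in $[N]$ so that exactly $N_i$ of them have type $i$. For indices $a$ and $b$ of types $i$ and $j$, put $D_{a,b}=\flo{md_{i,j}}$. These choices do not refer to any particular member of $\cu$. It therefore suffices to show that each $U\in\cu$ is within distance $\eps$ of a graph on $[n]$ that realizes $\cd=(D_{a,b})$ on some blocks of size $m$.

Fix $U\in\cu$, with its space $(\Omega,\pi)$ and map $q$, and put $Q_i=q^{-1}(P_i)$. Sample $G\sim\G(n,U)$ from points $x_1,\dots,x_n$, and say that a vertex $v$ has type $i$ if $x_v\in Q_i$. The number of vertices of type $i$ has law $\Bin(n,r_i)$. By Chebyshev's inequality, with probability at least $1-n^{-1/3}$ there are at least $r_in-n^{2/3}\ge mN_i$ vertices of type $i$ for every $i$.

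Condition on any assignment of types to the vertices with this property. Looking only at the types, choose blocks $B_1,\dots,B_N$ so that the vertices of $B_a$ have the type of $a$. This leaves a set $R$ of at most $k(n^{2/3}+m)$ vertices. Under the conditioning the points $x_v$ are still independent, and a vertex of type $i$ has its point distributed according to $\pi(\,\cdot\mid Q_i)$.

Let $a\ne b$ have types $i$ and $j$, and let $v\in B_a$. Given $x_v$ as well, the $m$ possible edges from $v$ to $B_b$ appear independently. By Fact~\ref{fact:degree}, each has probability
\[
p(x_v)=\frac1{r_j}\int_{Q_j}U(x_v,y)\D\pi(y)=\frac1{r_j}\int_{P_j}K(q(x_v),z)\D\mu(z)\;.
\]
As $q(x_v)$ has law $\mu(\,\cdot\mid P_i)$, we have $\E|p(x_v)-d_{i,j}|\le e_{i,j}$. Together with~\eqref{eq:binomial}, this gives
\[
\E\big|\deg_G(v;B_b)-D_{a,b}\big|\le\sqrt m+me_{i,j}+1\le m\big(e_{i,j}+2/\sqrt m\big)\;.
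\]
We sum over $a$, $b$ and $v$, and use $mN_i\le r_in$ and~\eqref{eq:step}, to obtain
\[
\E\defect(G)\le\sum_{i,j}m^2N_iN_j\big(e_{i,j}+2/\sqrt m\big)\le\big(\eta+2/\sqrt m\big)n^2\le2\eta n^2\;.
\]
By Markov's inequality, $\defect(G)\le4\eta n^2$ with conditional probability at least $1/2$.

Now remove the conditioning. With probability at least $(1-n^{-1/3})/2$, the graph $G$ has blocks with $\defect(G)\le4\eta n^2$. By Lemma~\ref{lem:sampling}, we have $\cutm(U,G)\le\eta$ with probability at least $1-\exp(-n/(2\log n))$. So some outcome $G$ has both properties. Lemma~\ref{lem:repair} turns it into a graph $H_U$ that realizes $\cd$ and satisfies
\[
\cutm(U,H_U)\le\eta+24\eta+\frac{2\big(m+k(n^{2/3}+m)\big)}n\le26\eta=\eps\;.\qedhere
\]
\end{proof}

\subsection{Proofs of main lemmas}\label{ssec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Write $\Delta(G)=\sum_v|\deg_G(v)-D|$. The number of edges of $G$ differs from the integer $D|V(\Gamma)|/2$ by at most $\Delta(G)/2$. So at most $\Delta(G)/2$ edits within $\Gamma$ give a graph $G'$ with exactly $D|V(\Gamma)|/2$ edges, and $\Delta(G')\le2\Delta(G)$. The average degree of $G'$ is $D$. If $\Gamma=K_{m,m}$, the average on each side is also $D$.

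If $G'$ is not $D$-regular, it therefore has vertices $u,v$ with $\deg(u)>D>\deg(v)$, which lie on the same side if $\Gamma=K_{m,m}$. Since $\deg(u)\ge\deg(v)+2$, some neighbour $w\ne v$ of $u$ is not adjacent to $v$. Replace the edge $uw$ by $vw$, which is an edge of $\Gamma$. These two edits preserve the number of edges and lower $\Delta$ by $2$. Repeating this, we reach a $D$-regular graph after a total of at most $\Delta(G)/2+\Delta(G')\le3\Delta(G)$ edits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
For each pair $a<b$, apply Lemma~\ref{lem:switch} with $D=D_{a,b}$ to the bipartite graph between $B_a$ and $B_b$. These applications do not interfere with each other, and together they use at most $3\defect(G)$ edits. Then delete the at most $mn$ edges inside blocks and the at most $|R|n$ edges meeting $R$. The bound follows from~\eqref{eq:edit}.
\end{proof}

\section{Regular case}\label{sec:regular}

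Here no blocks are needed.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Choose an even integer $D$ with $2\le D\le n-1$ and $|D-d(n-1)|\le2$. Let $U$ be fractionally isomorphic to the constant graphon $d$, whose quotient is the constant $d$ on a one-point space. By Fact~\ref{fact:degree}, $\int U(x,y)\D\pi(y)=d$ for almost every $x$. So every degree in $G\sim\G(n,U)$ has law $\Bin(n-1,d)$. By~\eqref{eq:binomial} and Markov's inequality,
\[
\sum_v|\deg_G(v)-D|\le2n(\sqrt n+2)
\]
with probability at least $1/2$. For large $n$, Lemma~\ref{lem:sampling} shows that some such $G$ also has $\cutm(U,G)\le22/\sqrt{\log n}$. Lemma~\ref{lem:switch} with $\Gamma=K_n$, together with~\eqref{eq:edit}, gives a $D$-regular graph on $[n]$ within distance $22/\sqrt{\log n}+12(\sqrt n+2)/n$ of $U$. This is at most $\eps$ for large $n$.
\end{proof}

\section{A uniform bound}\label{sec:uniform}

The dependence on $K$ in Section~\ref{sec:proof} comes from the step function. We can dispense with it by sampling all points of a block from a single fibre of $q$. This follows the description of a graphon as a biregular blowup of its quotient in~\cite[Section~2]{GR}. To compare the resulting graph with $U$ we take a second sample, as in the proof of the inverse counting lemma~\cite[Chapter~10]{Lovasz}.

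Let $U$, $q$ and $K$ be as in Section~\ref{ssec:fraciso}. By the disintegration theorem~\cite[Exercise~17.35]{Kechris}, there is a measurable family $(\pi_z)_{z\in X}$ of probability measures on $\Omega$ such that $\pi=\int\pi_z\D\mu(z)$ and $\pi_z(q^{-1}(z))=1$ for almost every $z$. We have
\begin{equation}\label{eq:fibre}
\int U(x,y)\D\pi_z(y)=K(q(x),z)\qquad\text{for almost every }(x,z)\in\Omega\times X\;,
\end{equation}
since by Fact~\ref{fact:degree} the two sides have equal integrals over every measurable rectangle.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that $n$ exceeds a suitable absolute constant, since otherwise edgeless graphs will do. Put
\[
k=\flo{n^{1/12}}\;,\qquad\ell=k^3\;,\qquad m=k^6\;,\qquad s=22/\sqrt{\log k}\;.
\]
By Lemma~\ref{lem:sampling}, every graphon is within distance $s$ of a graph on $[k]$. For each graph on $[k]$, select one member of $\cu$ within distance $s$ of it, if there is one. This gives a subfamily $\cu'$ of size at most $2^{k^2}$ such that every member of $\cu$ is within $2s$ of a member of $\cu'$. At an additional cost of $2s$, it suffices to approximate $\cu'$.

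Split $[n]$ into blocks $B_1,\dots,B_N$ of size $m$ and a set $B_0=R$ of size less than $m$. Choose independent points $z_0,\dots,z_N\in X$ with law $\mu$, and put $D_{a,b}=\flo{mK(z_a,z_b)}$ for $a,b\in[N]$. These points are shared by all $U\in\cu'$. Given them, generate a graph $G_U$ for each $U\in\cu'$ as follows. Choose points $x_v$, $v\in[n]$, independently, with law $\pi_{z_a}$ for $v\in B_a$. Then join each two distinct vertices $v,w$ independently with probability $U(x_v,x_w)$.

Let $a,b\in[N]$ be distinct and let $v\in B_a$. The pair $(x_v,z_b)$ has law $\pi\times\mu$, and $q(x_v)=z_a$ almost surely. So by~\eqref{eq:fibre}, given $z_a$, $z_b$ and $x_v$, the degree $\deg_{G_U}(v;B_b)$ has law $\Bin(m,K(z_a,z_b))$. By Hoeffding's inequality, outside an event of probability at most $2n^2\exp(-2k^4)$ all these degrees are within $k^5+1$ of the corresponding numbers $D_{a,b}$. In that case
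\begin{equation}\label{eq:defect}
\defect(G_U)\le nN(k^5+1)\le2n^2/k\;.
\end{equation}

Next, choose $v_1,\dots,v_\ell\in[n]$ uniformly and independently of each other and of everything else. Let $F$ be the graph on $[\ell]$ in which $ij$ is an edge whenever $v_iv_j$ is an edge of $G_U$. Given $G_U$, the graph $F$ has law $\G(\ell,G_U)$. Let $\cE$ be the event that none of the sets $B_0,\dots,B_N$ is hit twice. It is independent of $G_U$, and $\Prob(\cE)\ge1-\binom\ell2m/n\ge1/2$. Points $x_v$ taken from distinct sets $B_a$ are independent with law $\pi$, so given $\cE$ the graph $F$ has law $\G(\ell,U)$. The triangle inequality and two applications of Lemma~\ref{lem:sampling} give
\begin{align*}
\tfrac12\,\Prob\big(\cutm(U,G_U)>2s\big)
&\le\Prob\big(\cE\text{ and }\cutm(U,G_U)>2s\big)\\
&\le\Prob\big(\cutm(U,F)>s\mid\cE\big)+\Prob\big(\cutm(F,G_U)>s\big)\\
&\le2\exp\big(-\ell/(2\log\ell)\big)\;.
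\end{align*}

Since $n<(k+1)^{12}$, for large $n$ we have
\[
2^{k^2}\Big(2n^2\exp(-2k^4)+4\exp\big(-k^3/(6\log k)\big)\Big)<1\;.
\]
Hence in some outcome every $U\in\cu'$ satisfies both~\eqref{eq:defect} and $\cutm(U,G_U)\le2s$. Lemma~\ref{lem:repair} gives graphs $H_U$ that all realize the same matrix $(D_{a,b})$, and
\[
\cutm(U,H_U)\le2s+12/k+4m/n=O\big(1/\sqrt{\log n}\big)\;.\qedhere
\]
\end{proof}

The order of this bound cannot be improved, even for families with one member. Adapting a construction of Conlon and Fox~\cite{CF}, Cooper, Kaiser, Kr\'al' and Noel~\cite[Section~3]{CKKN} give, for each integer $t\ge25$, a graphon $W$ on $[0,1]$ with the following property. For every partition of $[0,1]$ into fewer than $2^{t/4}$ parts, the step function obtained by averaging $W$ over the pairs of parts differs from $W$ by at least $2^{-14}t^{-1/2}$ in the cut norm. Averaging is a contraction in the cut norm, so a graph on $[n]$ at distance less than $\eps$ from $W$ yields a partition into $n$ parts with difference less than $2\eps$. Taking $t=\flo{4\log n}+25$, we see that every graph on $[n]$ is at distance at least $2^{-15}t^{-1/2}$ from $W$.

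\end{document}
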